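\documentclass[11pt,a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Slope bounds via a Jacobian determinant]{Sharp slope bounds for fibered threefolds via a Jacobian determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Zhang proved, by reduction to positive characteristic, that a relatively minimal $3$-fold fibered over a curve by surfaces of general type has slope at least $4/3$, and at least $2$ unless the general fiber is a $(1,2)$-surface. We give a short proof of these bounds and of their Cornalba--Harris--Xiao type inequality. The proof stays in characteristic zero, treats all base curves at once, and allows terminal singularities throughout. The constant $4/3$ comes from the fact that the Jacobian of two canonical forms at a common zero is a tricanonical form.
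\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and the main results}
Let $f\colon X\to B$ be a relatively minimal fibration from an $n$-fold to a curve, with general fiber $F$ of general type. For $n=2$, the inequality
\begin{equation}\label{eq:BS}
K_{X/B}^n\ge n\frac{K_F^{n-1}}{p_g(F)}\deg f_*\omega_{X/B}
\end{equation}
is a theorem of Cornalba--Harris \cite{CH} and Xiao \cite{Xiao}. Barja and Stoppino \cite{BS} conjectured it in every dimension. Hu and Zhang \cite{HZ1} disproved the conjecture, and determined the lowest value of the slope $K_{X/B}^3/\deg f_*\omega_{X/B}$ for $n=3$.

The purpose of this paper is to give a simpler proof of their bounds \cite[Theorems 1.5--1.7]{HZ1}. In the next three statements, $f\colon X\to B$ is a relatively minimal fibration from a $3$-fold with terminal singularities to a smooth curve, and its general fiber $F$ is of general type.

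\begin{theorem}\label{main1}
We have the sharp inequality
$$
K_{X/B}^3\ge\frac43\deg f_*\omega_{X/B}.
$$
Equality with $\deg f_*\omega_{X/B}>0$ is possible only if $(K_F^2,p_g(F))=(1,2)$.
\end{theorem}

In \cite{HZ1} this theorem is stated for smooth $X$.

\begin{theorem}\label{main2}
If $(K_F^2,p_g(F))\ne(1,2)$, then we have the sharp inequality
$$
K_{X/B}^3\ge2\deg f_*\omega_{X/B}.
$$
\end{theorem}

\begin{theorem}\label{main3}
For every $F$, we have
$$
K_{X/B}^3\ge\frac{4K_F^2}{K_F^2+4}\deg f_*\omega_{X/B}.
$$
\end{theorem}

Characteristic zero proofs of these three theorems are asked for in \cite[\S1.4.3]{HZ1}. The example that makes Theorem \ref{main1} sharp also yields, by taking products, the counterexamples of \cite[Theorem 1.3]{HZ1}.

\begin{theorem}\label{main4}
For every $n\ge3$ and every smooth curve $B$, there is a fibration from a smooth $n$-fold $X$ to $B$ with $\omega_{X/B}$ ample for which \eqref{eq:BS} fails.
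\end{theorem}

We do not revisit the positive characteristic version of Theorem \ref{main3} or the application to irregular $3$-folds in \cite[\S7.4 and \S8]{HZ1}.

\subsection{Earlier proofs}
Xiao's method was carried over to $3$-folds by Ohno \cite{Ohno} and Barja \cite{Barja}. Hu and Zhang start from Ohno's bounds. To go beyond them, they spread $f$ out, reduce modulo $p$, bound the number of sections of a perturbed canonical divisor on resolutions of the Frobenius base changes, and pass to the limit. For $(1,2)$-surface fibers, the cases $g(B)=0$, $g(B)=1$ and $g(B)\ge2$ have separate proofs.

Two later papers recover parts of the result in characteristic zero. For $(1,2)$-surface fibers, and $X$ minimal of general type with $p_g(X)\ge4$, the bound $4/3$ follows from \cite[Proposition 2.5]{HZ2}. That proof cuts $X$ by a general member of a twisted canonical system. It compares $K_X$ with the canonical divisor of the minimal model of this surface through Kawamata's extension theorem \cite[Corollary 2.3]{CCJ}, and then studies a genus two fibration on that model. Codogni, Tasin and Viviani \cite{CTV} use Xiao's method to prove inequalities in all dimensions. These include Theorem \ref{main2} when the canonical map of $F$ is generically finite, and Theorem \ref{main3} when $|K_F|$ is base point free.

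\subsection{Idea of the proof}

\subsubsection{Proof of Theorem \ref{main1}}
If $F$ is a $(1,2)$-surface, the base points of the canonical pencils form a section $\Gamma$ of $f$. The bound is the combination of
$$
K_{X/B}^3\ge\deg f_*\omega_{X/B}+(K_{X/B}\cdot\Gamma)
\quad\text{and}\quad
3(K_{X/B}\cdot\Gamma)\ge\deg f_*\omega_{X/B}.
$$
This division of the problem is that of \cite{HZ1,HZ2}, and goes back to work of M.~Chen on the Noether inequality. The first inequality is easy, and the earlier proofs spend their effort on the second. Our main observation is that the second can be read off from a single map of line bundles: the Jacobian $s_1\wedge s_2\mapsto ds_1\wedge ds_2$ sends $\det f_*\omega_{X/B}$ to $\omega_{X/B}^{\otimes3}|_\Gamma$. This is a two-variable form of the classical Wronskian construction for families of curves.

\subsubsection{Proof of Theorems \ref{main2} and \ref{main3}}
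Theorem \ref{main3} follows from Xiao's argument \cite{Xiao}, in Ohno's three-dimensional form, once we distinguish whether or not $|K_F|$ has a fixed part. If it does, the $2$-connectedness of canonical divisors supplies the improvement that is needed. For Theorem \ref{main2}, only a few fibers with $K_F^2\le3$ then remain. Those not covered by the same argument map onto $\PP^2$, and one intersection number replaces the Frobenius limit. For $(1,1)$-surfaces, the passage from $f_*\omega_{X/B}^{[2]}$ to $f_*\omega_{X/B}$ by Riemann--Roch is the idea of \cite[\S6]{HZ1}, and we keep it.

\subsubsection{Results quoted}
We use no result of \cite{HZ1,HZ2,CTV} and no earlier slope inequality. Apart from classical facts on curves and surfaces, the inputs are the two positivity theorems in \S\ref{setting}. The $(1,1)$-surface case alone also needs the standard results listed in \S\ref{facts}.

\subsection*{Notation and conventions}
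Varieties are projective over an algebraically closed field of characteristic zero. A fibration is a surjective morphism whose fibers are connected. We call $f\colon X\to B$ \emph{relatively minimal} if $X$ is normal with terminal singularities and $K_X$ is $f$-nef. An \emph{$(a,b)$-surface} is a minimal surface of general type with $K^2=a$ and $p_g=b$. The projective bundle $\PP(\CV)$ parametrizes quotients, so its tautological class $H$ satisfies $H^{\operatorname{rank}\CV}=\deg\CV$ when the base is a curve.

\section{Examples with low slope}\label{examples}

In this section we show that the constant $4/3$ is attained, and we prove Theorem \ref{main4}.

\begin{prop}\label{prop:example}
Over every smooth curve $B$ there is a fibration $f\colon X\to B$ by $(1,2)$-surfaces, with $X$ smooth and $K_{X/B}$ ample, such that $K_{X/B}^3=8a$ and $\deg f_*\omega_{X/B}=6a$ for some $a>0$.
\end{prop}

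Examples of this kind are due to Kobayashi \cite{Kobayashi} and Hu--Zhang \cite[\S3]{HZ1}. We write them as weighted hypersurfaces, following Coughlan and Pignatelli \cite{CP}.

\begin{proof}
Let $A$ be a very ample divisor of degree $a$ on $B$, and denote its pullbacks by the same letter. Consider the $\PP(1,1,2,5)$-bundle over $B$ with tautological class $H$ whose coordinates $x_1,x_2,y,z$ are sections of $H$, $H$, $2H+2A$, $5H+5A$. Choose a section $q(x_1,x_2)$ of $\CO(10)\boxtimes\CO_B(10A)$ on $\PP^1\times B$ with smooth zero locus, and set
$$
X=\{z^2=y^5+q(x_1,x_2)\}\in|10H+10A|.
$$
Then $X$ misses the two singular sections of the bundle, and it is smooth by the Jacobian criterion. By adjunction,
$$
K_{X/B}=(10H+10A)-(9H+7A)=H+3A.
$$
This divisor is ample, because $H$ is $f$-ample and $|10H+10A|$ is base point free.

A general fiber has $K_F^2=(H^2\cdot F)=1$, and $x_1,x_2$ form a basis of $f_*\CO_X(H)$. Hence $f_*\omega_{X/B}=\CO_B(3A)^{\oplus2}$, which has degree $6a$. The coordinate $y$ has no zero on the curve $X\cap\{x_1=x_2=0\}$. Thus $(H^2\cdot(H+A))=0$ on $X$, that is, $H^3=-a$. It follows that $K_{X/B}^3=-a+9a=8a$.
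\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Take $X$ as above, and let $V$ be a product of $n-3$ curves of genus two (a point if $n=3$). The fibration $X\times V\to B$ has ample relative canonical divisor. For this fibration, the left and right sides of \eqref{eq:BS} are
$$
8a\binom n3K_V^{n-3}
\quad\text{and}\quad
n\,\frac{\binom{n-1}2K_V^{n-3}}{2p_g(V)}\cdot6a\,p_g(V)=9a\binom n3K_V^{n-3}.
$$
So \eqref{eq:BS} fails.
\end{proof}

\section{Set up and two lemmas}

\subsection{Setting}\label{setting}
From now on, $f\colon X\to B$ is as in Theorems \ref{main1}--\ref{main3}. The singularities of $X$ are isolated, so $F$ is a smooth minimal surface of general type. Put
$$
\CE_m=f_*\CO_X(mK_{X/B}),\qquad\CE=\CE_1.
$$
We use the following two standard theorems.
\begin{itemize}
\item[(P1)] The bundles $\CE_m$, $m\ge1$, are nef (\cite{Fujita,Kawamata}, applied to a resolution of $X$). By the relative base point free theorem, it follows that $K_{X/B}$ is nef; see also \cite[Theorem 1.4]{Ohno}.
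\item[(P2)] Let $\CV$ be a vector bundle on $B$ with smallest Harder--Narasimhan slope $\mu_{\min}(\CV)$, and let $P$ be a fiber of $\PP(\CV)\to B$. Then $H-\mu_{\min}(\CV)P$ is nef \cite[Corollary 3.5]{Miyaoka}.
\end{itemize}

\subsection{Relative movable parts}\label{movable}
Let $\pi\colon Y\to X$ be a resolution, $F'$ a general fiber of $f\circ\pi$, and $L=\pi^*K_{X/B}$. A nonzero subbundle $\CV\subseteq\CE_m$ generates a subsheaf of $\CO_Y(\lfloor mL\rfloor)$. After further blow-ups, this subsheaf is invertible for each of the finitely many $\CV$ that we consider. Write it as $\CO_Y(M_\CV)$. Then
$$
M_\CV\le M_{\CV'}\le mL\quad\text{whenever }\CV\subseteq\CV'\subseteq\CE_m.
$$
There is a morphism $\phi\colon Y\to\PP(\CV)$ over $B$ with $\phi^*H\sim M_\CV$. Hence $M_\CV-\mu_{\min}(\CV)F'$ is nef by (P2), and $M_{\CE_m}$ is nef by (P1). The restriction $M_\CV|_{F'}$ is the movable part of the linear system that $\CV$ defines on $F'$.

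\begin{lemma}\label{lem:plane}
Suppose that $h^0(F,mK_F)=3$ and that $|mK_F|$ defines a generically finite map $F\dashrightarrow\PP^2$ of degree $\delta$. Then
$$
m^3K_{X/B}^3\ge\delta\deg\CE_m.
$$
\end{lemma}

\begin{proof}
Let $M=M_{\CE_m}$. The morphism $\phi\colon Y\to\PP(\CE_m)$ has degree $\delta$. Since $M\le mL$ and both divisors are nef, $(mL)^3\ge M^3=\delta H^3=\delta\deg\CE_m$.
\end{proof}

\subsection{Canonical subsystems on the fiber}
Recall the Noether inequality $K_F^2\ge2p_g(F)-4$. Recall also that canonical divisors are $2$-connected: if $K_F\sim D_1+D_2$ with $D_1,D_2$ effective and nonzero, then $(D_1\cdot D_2)\ge2$ \cite[Lemma 1]{Bombieri}. The next lemma is a variant of the usual proof of the Noether inequality.

\begin{lemma}\label{lem:surface}
Let $W\subseteq H^0(F,K_F)$ be a subspace of dimension $i\ge1$. Let $D+Z$ be a general member of $|W|$, where $Z$ is the fixed part. If $Z\ne0$, then
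$$
(K_F\cdot D)\ge2i-2.
$$
\end{lemma}

\begin{proof}
We may assume that $i\ge2$. If $|W|$ is composed with a pencil, then $D$ is a sum of at least $i-1$ members $C$ of that pencil. Each has $C^2\ge0$, and $(C\cdot(K_F-C))\ge2$ by $2$-connectedness. Thus $(K_F\cdot C)\ge2$, and the result follows.

Otherwise, resolve the base points of the movable part by $F'\to F$. The strict transform $C$ of $D$ is smooth and irreducible, and $h^0(\CO_C(C))\ge i-1$. The divisor $K_C-C|_C\sim K_{F'}|_C$ is effective, so Clifford's theorem gives $D^2\ge C^2\ge2i-4$. Hence $(K_F\cdot D)=D^2+(D\cdot Z)\ge2i-2$.
\end{proof}

\section{Fibrations by $(1,2)$-surfaces}

This section contains the central case of Theorem \ref{main1}.

\begin{prop}\label{prop:12}
If $F$ is a $(1,2)$-surface, then $K_{X/B}^3\ge\frac43\deg\CE$.
\end{prop}

Since $K_F$ is nef and $K_F^2=1$, Lemma \ref{lem:surface} shows that the pencil $|K_F|$ has no fixed part. Two of its members therefore meet in exactly one point, and they do so transversally. So, over a dense open subset of $B$, the base scheme of $f^*\CE\to\omega_{X/B}$ maps isomorphically to the base. Its closure is a section $\Gamma$ of $f$, which we identify with $B$. Proposition \ref{prop:12} follows at once from the next two lemmas.

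\subsection{The Jacobian along the base section}

\begin{lemma}\label{lem:jacobian}
We have $3(K_{X/B}\cdot\Gamma)\ge\deg\CE$.
\end{lemma}

\begin{proof}
Let $t$ be a local coordinate on $B$, and let $s_1,s_2$ be a local basis of $\CE$. Near a smooth point of $X$, choose a generator $e$ of $\omega_{X/B}$ and write $s_i=g_ie$. Define a local section of $\omega_{X/B}^{\otimes3}$ by
\begin{equation}\label{eq:J}
J=\frac{dg_1\wedge dg_2\wedge dt}{dt}\otimes e^{\otimes2}.
\end{equation}
Here the fraction is a section of $\omega_X\otimes f^*\omega_B^{-1}$, and it does not depend on $t$.

A change of $e$ or of the basis replaces $g_i$ by $\sum_ja_{ij}g_j$ for some regular functions $a_{ij}$. As $g_1$ and $g_2$ vanish on $\Gamma$, we have $d(\sum_ja_{ij}g_j)=\sum_ja_{ij}\,dg_j$ at the points of $\Gamma$. Therefore $s_1\wedge s_2\mapsto J|_\Gamma$ is a well-defined homomorphism
$$
j\colon\det\CE\longrightarrow\omega_{X/B}^{\otimes3}|_\Gamma
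$$
on $\Gamma\setminus\operatorname{Sing}X$. It is nonzero, because $\{g_1=0\}$ and $\{g_2=0\}$ are transversal on a general fiber. If $X$ is smooth along $\Gamma$, comparing degrees proves the lemma.

In general, choose $m>0$ such that $mK_{X/B}$ is Cartier. It suffices to show that $j^{\otimes m}$, viewed as a rational map from $(\det\CE)^{\otimes m}$ to $\CO_X(3mK_{X/B})|_\Gamma$, has no pole at a singular point $x\in\Gamma$ of $X$. Let $\eta$ generate $\CO_X(mK_{X/B})$ on a small neighborhood $U$ of $x$. Locally on the smooth locus $U_{\rm sm}$, write $\eta=ue^{\otimes m}$ with $u$ a unit, and put
$$
\theta_i=dg_i-\frac{g_i}{m}\,\frac{du}{u}.
$$
If $e$ is replaced by $we$, then $g_i$ becomes $g_i/w$ and $u$ becomes $u/w^m$, so $\theta_i$ becomes $\theta_i/w$. Thus \eqref{eq:J}, with $\theta_i$ in place of $dg_i$, defines a regular section $\tilde J$ of $\omega_{X/B}^{\otimes3}$ on all of $U_{\rm sm}$. It agrees with $J$ along $\Gamma$, where the $g_i$ vanish. Since $U$ is normal, the regular function $\tilde J^{\otimes m}/\eta^{\otimes3}$ on $U_{\rm sm}$ extends to $U$. Restricting it to $\Gamma$ shows that $j^{\otimes m}$ is regular at $x$.
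\end{proof}

\begin{remark}
For smooth $X$, the map $j$ is, up to a twist, the determinant of the natural map from $\CE\otimes\omega_{X/B}^{-1}|_\Gamma$ to the conormal bundle of $\Gamma$. The last paragraph of the proof is the familiar passage to the index one cover, written out on $X$.
\end{remark}

\subsection{The contribution of the base section}

\begin{lemma}\label{lem:section}
We have $K_{X/B}^3\ge\deg\CE+(K_{X/B}\cdot\Gamma)$.
\end{lemma}

\begin{proof}
Let $M=M_\CE$. Write $L=M+Z$, and let $Z_h$ be the horizontal part of the effective $\QQ$-divisor $Z$. Since $L$ and $M$ are nef,
$$
L^3\ge(L^2\cdot M)\ge(L\cdot M^2)+(L\cdot M\cdot Z_h).
$$
The pencil $|K_F|$ has no fixed part, so $(L\cdot M\cdot F')=K_F^2=1$. On the ruled surface $\PP(\CE)$ we have $H^2\equiv(\deg\CE)\,H\cdot P$. Pulling back to $Y$ gives
$$
(L\cdot M^2)=\deg\CE,\qquad(M^2\cdot F')=0.
$$
Every component of $Z_h$ is mapped into $\Gamma$ by $\pi$. Hence $\pi_*(M\cdot Z_h)=c\,\Gamma$ for some $c\in\QQ$, and
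$$
c=(F'\cdot M\cdot Z_h)=(F'\cdot M\cdot(L-M))=1.
$$
By the projection formula, $(L\cdot M\cdot Z_h)=(K_{X/B}\cdot\Gamma)$.
\end{proof}

\section{Fibrations by $(1,1)$-surfaces}

In this section we follow \cite[\S6.2]{HZ1}, with Lemma \ref{lem:plane} in place of the characteristic $p$ argument.

\begin{prop}\label{prop:11}
If $F$ is a $(1,1)$-surface, then $K_{X/B}^3\ge2\deg\CE$.
\end{prop}

\subsection{Some standard results}\label{facts}
We need the following facts.
\begin{itemize}
\item[(a)] A $(1,1)$-surface has $h^1(\CO_F)=0$ \cite[Th\'eor\`eme 6.1]{Debarre}, so $h^0(2K_F)=3$. Its bicanonical system is base point free \cite{Catanese}.
\item[(b)] The sheaf $R^1f_*\omega_X$ is torsion free, and $R^2f_*\omega_X=\omega_B$ (\cite[Theorem 2.1, Proposition 7.6]{Kollar}, applied to a resolution). Also $R^if_*\CO_X(2K_X)=0$ for $i>0$, by relative Kawamata--Viehweg vanishing \cite[\S1-2]{KMM}.
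\item[(c)] We have $\chi(\CO_X(2K_X))\ge\frac12K_X^3+3\chi(\omega_X)$. This is Reid's Riemann--Roch formula \cite[\S10]{Reid}, in which the singular points contribute non-negative terms.
\end{itemize}

\subsection{Proof of Proposition \ref{prop:11}}
By (a), the bicanonical map $F\to\PP^2$ has degree $4$. Lemma \ref{lem:plane} gives
\begin{equation}\label{eq:upper}
2K_{X/B}^3\ge\deg\CE_2.
\end{equation}
Let $b=g(B)$. The bundles $\CE$ and $\CE_2$ have ranks $1$ and $3$, and $R^1f_*\omega_X=0$ by (a) and (b). The Leray spectral sequence and Riemann--Roch on $B$ then give
$$
\chi(\omega_X)=\deg\CE+2(b-1),\qquad\chi(\CO_X(2K_X))=\deg\CE_2+9(b-1).
$$
Since $K_X^3=K_{X/B}^3+6(b-1)$, the inequality in (c) becomes
\begin{equation}\label{eq:lower}
\deg\CE_2\ge\frac12K_{X/B}^3+3\deg\CE
\end{equation}
(compare \cite[Lemma 2.8]{Ohno}). The proposition follows from \eqref{eq:upper} and \eqref{eq:lower}. \qed

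\section{The remaining fibers}

In this section we prove Theorem \ref{main3}, and then complete the proofs of Theorems \ref{main1} and \ref{main2}. Put $v=K_F^2$ and $r=p_g(F)$. If $r=0$, then $\CE=0$ and all three inequalities follow from (P1). So we assume that $r\ge1$.

\subsection{Xiao's inequalities}
Let $\mu_1\ge\dots\ge\mu_r$ be the Harder--Narasimhan slopes of $\CE$, each repeated according to the rank of its graded piece. Then $\sum\mu_i=\deg\CE$, and $\mu_r\ge0$ by (P1). Let $\CV_i$ be the smallest step of the filtration of rank at least $i$, so that $\mu_{\min}(\CV_i)=\mu_i$. Set
$$
M_i=M_{\CV_i}\ \ (1\le i\le r),\qquad M_{r+1}=L,\qquad\mu_{r+1}=0,
$$
and let $d_i=(L\cdot M_i\cdot F')$. Then $0\le d_1\le\dots\le d_{r+1}=v$. For $i\le r$, the number $d_i$ is the canonical degree of the movable part of the system that $\CV_i$ defines on $F$. By Lemma \ref{lem:surface},
\begin{equation}\label{eq:di}
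d_i\ge\min\{2i-2,\,v\}.
\end{equation}

The divisors $N_i=M_i-\mu_iF'$ are nef by \S\ref{movable} and (P1). For $i\le j$ we have $M_i\le M_j$, and therefore
\begin{align*}
(L\cdot N_j^2)-(L\cdot N_i^2)
&=\bigl(L\cdot(N_i+N_j)\cdot(M_j-M_i+(\mu_i-\mu_j)F')\bigr)\\
&\ge(d_i+d_j)(\mu_i-\mu_j).
\end{align*}
Note that $(L\cdot N_1^2)\ge0$ and $(L\cdot N_{r+1}^2)=K_{X/B}^3$. Summing along the three chains $(1,2,\dots,r+1)$, $(1,r+1)$ and $(1,r,r+1)$, we obtain
\begin{align}
K_{X/B}^3&\ge\sum_{i=1}^r(d_i+d_{i+1})(\mu_i-\mu_{i+1}),\label{eq:A}\\
K_{X/B}^3&\ge v\mu_1,\label{eq:B}\\
K_{X/B}^3&\ge d_r(\mu_1+\mu_r).\label{eq:C}
\end{align}

\subsection{Proof of Theorem \ref{main3}}
We must show that $K_{X/B}^3\ge4\deg\CE-\frac4vK_{X/B}^3$. For this we compare \eqref{eq:A} with the identity
$$
\sum_{i=1}^r(4i-2)(\mu_i-\mu_{i+1})=4\deg\CE-2\mu_1.
$$

Suppose first that $|K_F|$ has a fixed part; this includes the case $r=1$. Then so does every subsystem. By Lemma \ref{lem:surface}, $d_i\ge2i-2$ for all $i\le r$, and $d_{r+1}\ge d_r\ge2r-2$. Now \eqref{eq:A} and \eqref{eq:B} give
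$$
K_{X/B}^3\ge4\deg\CE-2\mu_1-2\mu_r\ge4\deg\CE-4\mu_1\ge4\deg\CE-\frac4vK_{X/B}^3.
$$

Suppose next that $|K_F|$ has no fixed part. Then $r\ge2$ and $d_r=d_{r+1}=v\ge2r-4$. By \eqref{eq:di}, $d_i\ge2i-2$ for $i\le r-1$. Now \eqref{eq:A} and \eqref{eq:C} give
\begin{align*}
K_{X/B}^3&\ge4\deg\CE-2\mu_1-2(\mu_{r-1}-\mu_r)-6\mu_r\\
&\ge4\deg\CE-4(\mu_1+\mu_r)\ge4\deg\CE-\frac4vK_{X/B}^3.
\end{align*}
This proves the theorem. \qed

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}
Suppose that $(v,r)\ne(1,2)$. If $v\ge4$, then $K_{X/B}^3\ge2\deg\CE$ by Theorem \ref{main3}. If $v=1$, then $r=1$ by the Noether inequality, and Proposition \ref{prop:11} applies. If $v\in\{2,3\}$, then $r\le3$, and we get the same bound as follows.
\begin{itemize}
\item If $r=1$, use \eqref{eq:B}.
\item If $r=2$, then $d_2\ge2$ by \eqref{eq:di}. Use \eqref{eq:C}.
\item If $r=3$, then $|K_F|$ has no fixed part, by Lemma \ref{lem:surface}. It is not composed with a pencil, since $K_F\equiv kC$ with an integer $k\ge2$ would force $v=k^2C^2\ge4$. So the canonical map dominates $\PP^2$, and its degree is at least $2$ because $F$ is not rational. Use Lemma \ref{lem:plane}.
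\end{itemize}
This proves the inequality in Theorem \ref{main2}. Together with Proposition \ref{prop:12}, it gives the inequality in Theorem \ref{main1} and the statement on equality. Theorem \ref{main1} is sharp by Proposition \ref{prop:example}.

For the sharpness of Theorem \ref{main2}, we recall the example in \cite[\S7.3]{HZ1}. Let $A$ be very ample of degree $a$ on $B$, and let $X$ be the double cover of $\PP^2\times B$ defined by $\CO(4)\boxtimes\CO_B(A)$ and a smooth branch divisor. The general fiber is a $(2,3)$-surface, and $\omega_{X/B}$ is the pullback of $\CO(1)\boxtimes\CO_B(A)$. Hence $K_{X/B}^3=6a$, while $f_*\omega_{X/B}=\CO_B(A)^{\oplus3}$ has degree $3a$. \qed

\end{document}
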